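\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\DE}{\mathcal{D}(\mathcal{E})}
\newcommand{\tG}{\widetilde{G}}
\renewcommand{\tH}{\widetilde{H}}
\newcommand{\tGam}{\widetilde{\Gamma}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pow}[1]{^{\langle #1\rangle}}
\newcommand{\eps}{\varepsilon}

\title[Littlewood--Paley estimates: a short proof]{A short analytic proof of the Littlewood--Paley estimates for pure-jump Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
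We give a short proof of Gutowski's Littlewood--Paley estimates for pure-jump Dirichlet forms. One level-set inequality, obtained by differentiating a convex function of $(P_tf)^2+P_tg$, replaces martingales, additive functionals and the Revuz correspondence. The Hardy--Stein identity is not needed either, and one weighted graph supplies all the counterexamples. The argument also decides the ranges of $p$ that were left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\E,\DE)$ be a regular pure-jump Dirichlet form on $L^2(E,m)$, with jumping kernel $J(x,dy)$ and semigroup $(P_t)$. Put $\chi(\xi,\eta):=\ind_{\{|\xi|>|\eta|\}}+\frac12\ind_{\{|\xi|=|\eta|\}}$ and
\begin{align*}
\Gamma[u](x)&:=\frac12\int_E(u(y)-u(x))^2\,J(x,dy),\\
\tGam[u](x)&:=\int_E(u(y)-u(x))^2\,\chi(u(x),u(y))\,J(x,dy).
\end{align*}
A real function $f\in L^p(m)$, $1<p<\infty$, has four \emph{square functions}:
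\begin{align*}
G&:=\Bigl(\int_0^\infty\Gamma[P_tf]\,dt\Bigr)^{1/2},&
\tG&:=\Bigl(\int_0^\infty\tGam[P_tf]\,dt\Bigr)^{1/2},\\
H&:=\Bigl(\int_0^\infty P_t\Gamma[P_tf]\,dt\Bigr)^{1/2},&
\tH&:=\Bigl(\int_0^\infty P_t\tGam[P_tf]\,dt\Bigr)^{1/2}.
\end{align*}
The \emph{Littlewood--Paley estimates} compare their $L^p$-norms with $\|f\|_p$.

For symmetric pure-jump L\'evy processes satisfying the Hartman--Wintner condition, Ba\~nuelos, Bogdan, and Luks \cite{bbl} proved two-sided estimates for $\tG$ and showed that $G$ can be unbounded when $p<2$. Li and Wang \cite{lw} considered other non-local forms. The general case is due to Gutowski \cite{G}, who also showed that the upper bound for $p>2$ stated in \cite{lw} fails in general.

The proof in \cite{G} has two main ingredients. One is the Hardy--Stein identity for Dirichlet forms, established in \cite{g,gk}. The other is a formula for the sharp bracket of the martingale $P_{T-t}f(X_t)$, where $X$ is the associated Hunt process. This formula is derived from the Revuz correspondence for the space-time process. It is then combined with time reversal, the Burkholder--Davies--Gundy inequality, and a comparison of the sharp and square brackets.

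We use neither ingredient. Formally, if $A$ is the generator, then $W=(P_tf)^2+P_tg$ satisfies $(\partial_t-A)W=-2\Gamma[P_tf]$. Testing this equation against $\ind_{\{W>c\}}$ suggests that, for $g\ge0$ and $c>0$,
\begin{equation}\label{eq:level}
2\int_0^\infty\int_{\{P_tg>c\}}\Gamma[P_tf]\,dm\,dt\le\int_E(f^2+g-c)_+\,dm .
\end{equation}
We prove \eqref{eq:level} directly from the definition of $\E$. Integration over the levels gives the upper bound for $H$, and duality gives the lower bound for $p\le2$.

The three theorems below contain Theorems~1.1--1.3 of \cite{G}. The semigroup is called \emph{strongly stable} if $\|P_Tf\|_p\to0$ as $T\to\infty$ for all $f\in L^p(m)$, and \emph{conservative} if $P_t1=1$ a.e.\ for all $t>0$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants depending only on $p$.

\begin{thm}\label{thm:G}
Let $1<p<\infty$ and $f\in L^p(m)$. Then
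\[
\|\tG\|_p\lesssim\|f\|_p,\qquad 1<p\le2,
\]
and, under strong stability,
\[
\|f\|_p\lesssim\|\tG\|_p,\qquad 2\le p<\infty.
\]
The first estimate fails for every $p>2$ and the second for every $p<2$, even among conservative, strongly stable semigroups.
\end{thm}

For $H$, the upper bound holds on the other side of $p=2$.

\begin{thm}\label{thm:H}
Let $1<p<\infty$ and $f\in L^p(m)$. Then
\[
\|H\|_p\lesssim\|f\|_p,\qquad 2\le p<\infty,
\]
and, under strong stability,
\[
\|f\|_p\lesssim\|H\|_p,\qquad 2<p<\infty.
\]
If, in addition, the semigroup is conservative and $f\in L^2(m)$, then the second estimate also holds for $1<p\le2$. The first estimate fails for every $p<2$, even among conservative, strongly stable semigroups.
\end{thm}

The factor $\chi$ does not change this picture.

\begin{thm}\label{thm:tH}
Every assertion of Theorem~\ref{thm:H} holds with $\tH$ in place of $H$.
\end{thm}

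Some of these statements go beyond \cite{G}. The upper bounds for $H$ and $\tH$ no longer require conservativeness. Their lower bounds now cover $2<p<3$, and for $\tH$ also $p<2$. For $p<2$, the lower bound for $\tG$ and the upper bound for $\tH$ are shown to be false; the latter was conjectured in \cite[Subsection~4.4]{G}.

Our methods have classical sources. The function $H$ is of the type studied by Meyer \cite{meyer}, and testing a squared square function against a weight goes back at least to Stein \cite[Chapter~IV]{stein-singular}. Inequality \eqref{eq:level} is an instance of Kato's inequality for sub-Markovian semigroups (see Arendt and B\'enilan \cite{ab}), applied to the function $W$. Following a convex function of the pair $(P_tf,P_tg)$ in time is the Bellman function method; see Nazarov and Treil \cite{nt}, Carbonaro and Dragi\v{c}evi\'c \cite{cd}, and Ba\~nuelos, Ga{\l}\k{a}zka, and Os\k{e}kowski \cite{bgo}. In particular, the weight in Corollary~\ref{cor:weight} with $\alpha=p-1$ is the one built into the Nazarov--Treil function. Obtaining $L^p$-bounds by integrating simple one-level inequalities is a familiar device in martingale theory \cite{os}. What we add is the choice of $W$ in \eqref{eq:level}, which treats all $p>2$ at once and requires no special function to be constructed. Further credits accompany the proofs.

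Section~\ref{sec:prelim} lists the textbook facts that we use and proves a substitute for the Hardy--Stein identity. Section~\ref{sec:level} proves \eqref{eq:level}. Section~\ref{sec:square} derives the estimates and gives the counterexamples.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{G}. The space $E$ is a locally compact separable metric space, and $m$ is a Radon measure of full support. We write $L^p=L^p(m)$, $\langle u,v\rangle=\int uv\,dm$, and $\delta u(x,y)=u(y)-u(x)$. The measure $J(dx,dy)=J(x,dy)m(dx)$ is symmetric, and
\begin{equation}\label{eq:form}
\E(u,v)=\frac12\iint\delta u\,\delta v\,dJ,\qquad u,v\in\DE.
\end{equation}
Both marginals of $J$ vanish on $m$-null sets, so any Borel versions of $u$ and $v$ may be used here. The operators $P_t$ are contractions on every $L^p$. They are given by sub-probability kernels, jointly measurable in $(t,x)$, for which $P_t(x,dy)m(dx)$ is symmetric. We denote the generator on $L^p$ by $A$.

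We use the following standard facts; see \cite[Sections~1.3 and~1.4]{fot} for the first two, and \cite[Chapter~III]{stein-topics} and \cite{cowling} for the last two.
\begin{enumerate}
\item[(F1)] A function $w\in L^2$ belongs to $\DE$ if and only if $h^{-1}\langle w-P_hw,w\rangle$ stays bounded as $h\to0^+$, and then this quantity tends to $\E(w,w)$. If $u$ is in the $L^2$-domain of $A$, then $u\in\DE$ and $\langle Au,w\rangle=-\E(u,w)$ for $w\in\DE$.
\item[(F2)] The set $\DE\cap L^\infty$ is an algebra, and it is stable under composition with Lipschitz functions vanishing at $0$.
\item[(F3)] (Analyticity.) If $1<p<\infty$ and $f\in L^p$, then $t\mapsto P_tf\in L^p$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with derivative $AP_tf$.
\item[(F4)] (Stein's maximal inequality.) If $1<p<\infty$ and $f\in L^p$, then there is $f^*\in L^p$ such that $\|f^*\|_p\lesssim\|f\|_p$ and $|P_tf|\le f^*$ a.e.\ for each $t$.
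\end{enumerate}
From now on, $u_t:=P_tf$. We omit the subscript when $t$ is fixed.

\subsection{Hardy--Stein estimate}

A two-sided bound is enough for our purposes. It is the time integral of the Stroock--Varopoulos inequality (see Liskevich and Semenov \cite{ls}, and compare \cite{gk}), and we include the proof. Note that $\tGam[u]=0$ wherever $u=0$. At such points $\tGam[u]\,|u|^{p-2}$ is read as $0$.

\begin{lem}\label{lem:HS}
If $1<p<\infty$ and $f\in L^p$, then
\[
\int_0^\infty\int_E\tGam[u_t]\,|u_t|^{p-2}\,dm\,dt\asymp\|f\|_p^p-\lim_{T\to\infty}\|u_T\|_p^p .
\]
\end{lem}

\begin{proof}
Write $\xi\pow{\gamma}=|\xi|^\gamma\operatorname{sgn}\xi$. For $\gamma>0$, the quotient $(1-\eta\pow{\gamma})/(1-\eta)$ extends to a positive continuous function on $[-1,1]$. By homogeneity, for real $\xi\ne\eta$,
\begin{equation}\label{eq:elem}
(\xi-\eta)(\xi\pow{p-1}-\eta\pow{p-1})\asymp(\xi\pow{p/2}-\eta\pow{p/2})^2\asymp(\xi-\eta)^2(|\xi|\vee|\eta|)^{p-2}.
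\end{equation}
For $\varphi$ and $\psi$ in conjugate Lebesgue spaces, symmetry gives
\[
\langle\varphi-P_h\varphi,\psi\rangle=\frac12\iint\delta\varphi\,\delta\psi\,P_h(x,dy)m(dx)+\int_E(1-P_h1)\varphi\psi\,dm.
\]
Fix $t>0$ and put $w=u\pow{p/2}\in L^2$. The last two displays show that
\[
\langle u-P_hu,u\pow{p-1}\rangle\asymp\langle w-P_hw,w\rangle .
\]
Divide by $h$ and let $h\to0^+$. By (F3) and (F1), we get $w\in\DE$ and
\[
-\frac1p\frac{d}{dt}\|u_t\|_p^p=-\langle Au,u\pow{p-1}\rangle\asymp\E(w,w)\asymp\frac12\iint(\delta u)^2\,(|u(x)|\vee|u(y)|)^{p-2}\,dJ.
\]
Since $J$ is symmetric and $\chi(\xi,\eta)+\chi(\eta,\xi)=1$, the right-hand side equals $\int\tGam[u]\,|u|^{p-2}\,dm$. Now integrate in $t$.
\end{proof}

\subsection{Square functions}

Since $\tGam\le2\Gamma$, we have $\tG\le\sqrt2\,G$ and $\tH\le\sqrt2\,H$. For Theorems~\ref{thm:H} and~\ref{thm:tH} it therefore suffices to bound $H$ from above, to bound $\tH$ from below, and to find a counterexample for $\tH$. By the symmetry of $P_t$, every Borel function $g\ge0$ satisfies
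\begin{equation}\label{eq:test}
\int_EH^2g\,dm=\int_0^\infty\int_E\Gamma[u_t]\,P_tg\,dm\,dt,
\end{equation}
and the same identity holds with $\tH$ and $\tGam$.

\section{Level sets of the parabolic extension}\label{sec:level}

This section contains the main step of the proof.

\begin{thm}\label{thm:level}
Let $1<p<\infty$, $f\in L^p$, $c>0$, and let $g\ge0$ be a Borel function. Then \eqref{eq:level} holds.
\end{thm}

\begin{proof}
Assume first that $f,g\in L^2\cap L^\infty$. For $n\ge1$ put
\[
\phi(s)=1\wedge n(s-c)_+,\qquad\Phi(s)=\int_0^s\phi(r)\,dr\le(s-c)_+ .
\]
Let $v_t=P_tg$, $W_t=u_t^2+v_t$, and $\psi_t=\phi(W_t)$. By (F1)--(F3), the functions $u$, $v$, $W$, $\psi$, and $u\psi$ belong to $\DE$ for each $t>0$.

The pair $(u_t,v_t)$ is uniformly bounded, and the gradient of $(\xi,\eta)\mapsto\Phi(\xi^2+\eta)$ is Lipschitz on bounded sets. Hence, by Taylor's formula and (F3) in $L^2$, the function $F(t)=\int\Phi(W_t)\,dm$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with
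\[
-F'(t)=-\langle2u\psi,Au\rangle-\langle\psi,Av\rangle=2\E(u\psi,u)+\E(\psi,v).
\]
Expanding both sides verifies the pointwise identity
\[
2\,\delta(u\psi)\,\delta u+\delta\psi\,\delta v=(\psi(x)+\psi(y))(\delta u)^2+\delta\psi\,\delta W .
\]
As $\phi$ is non-decreasing, $\delta\psi\,\delta W\ge0$ and $\psi\ge\phi(v)$. Thus \eqref{eq:form} and the symmetry of $J$ give
\[
-F'(t)\ge2\int_E\phi(v_t)\,\Gamma[u_t]\,dm.
\]
Integrate over $t>0$, using $F\ge0$ and $F(0)\le\int(f^2+g-c)_+\,dm$. Since $\phi$ increases to $\ind_{(c,\infty)}$ as $n\to\infty$, we obtain \eqref{eq:level}.

In general, take sets $E_j\uparrow E$ of finite measure, and apply the above to
\[
f_j=f\ind_{E_j\cap\{|f|\le j\}},\qquad g_j=(g\wedge j)\ind_{E_j}.
\]
We have $f_j^2+g_j\le f^2+g$ and $P_tg_j\uparrow P_tg$. Also, $P_tf_j\to P_tf$ wherever $P_t|f|<\infty$, so $\delta(P_tf_j)\to\delta(P_tf)$ $J$-a.e. Fatou's lemma completes the proof.
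\end{proof}

\begin{cor}\label{cor:weight}
Let $2<p<\infty$ and $0<\alpha<p$. There is a finite constant $C_{p,\alpha}$ such that, whenever $|f|\le k\in L^p$,
\[
\int_0^\infty\int_E\Gamma[u_t]\,\bigl(P_t(k^\alpha)\bigr)^{(p-2)/\alpha}\,dm\,dt\le C_{p,\alpha}\|k\|_p^p .
\]
\end{cor}

\begin{proof}
For $\lambda>0$, apply \eqref{eq:level} with $g=\lambda^{2-\alpha}k^\alpha$ and $c=\lambda^2$:
\[
2\int_0^\infty\int_{\{(P_t(k^\alpha))^{1/\alpha}>\lambda\}}\Gamma[u_t]\,dm\,dt\le\int_E(k^2+\lambda^{2-\alpha}k^\alpha-\lambda^2)_+\,dm .
\]
Multiply by $\frac{p-2}{2}\lambda^{p-3}$ and integrate over $\lambda>0$. Tonelli's theorem and the substitution $\lambda=sk(x)$ give the assertion with
\[
C_{p,\alpha}=\frac{p-2}{2}\int_0^\infty(1+s^{2-\alpha}-s^2)_+\,s^{p-3}\,ds .
\]
The integrand vanishes for large $s$. It is integrable at $0$ because $p>2$ and $\alpha<p$.
\end{proof}

\section{Square functions}\label{sec:square}

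\subsection{Square function $\tG$}

Once Lemma~\ref{lem:HS} is available, the estimates follow by Stein's argument \cite{stein-singular}, as in \cite{bbl,G}.

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:G}]
Let $I=\int_0^\infty\tGam[u_t]\,|u_t|^{p-2}\,dt$. By Lemma~\ref{lem:HS}, $\|I\|_1\lesssim\|f\|_p^p$, and $\|I\|_1\asymp\|f\|_p^p$ under strong stability. If $p\le2$, then $\tG^2\le(f^*)^{2-p}I$, so H\"older's inequality and (F4) give
\[
\|\tG\|_p^2\le\|f^*\|_p^{2-p}\|I\|_1\lesssim\|f\|_p^2 .
\]
If $p\ge2$, then $I\le(f^*)^{p-2}\tG^2$, so under strong stability
\[
\|f\|_p^p\lesssim\|I\|_1\le\|f^*\|_p^{p-2}\|\tG\|_p^2\lesssim\|f\|_p^{p-2}\|\tG\|_p^2 .\qedhere
\]
\end{proof}

Like the example of Kwa\'snicki in \cite{G}, our counterexample is an eigenfunction with much of its energy on a set of small relative measure. Here the masses and jump rates are chosen to make the computation immediate. For other counterexamples on weighted graphs, see \cite{cch}.

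\begin{ex}\label{ex:graph}
Fix $0<\eps\le1$ and $M\ge1$. Let $E=\{0,1,2,\dots\}\cup\{a_+,b_+,a_-,b_-\}$. Put $m(b_\pm)=\eps$ and $m(0)=M$, and give all other points mass $1$. The jumping measure has symmetric weights
\[
j(a_\pm,b_\pm)=1+1/\eps,\qquad j(b_\pm,0)=1+2\eps,\qquad j(n,n+1)=1\quad(n\ge0),
\]
and no other edges. Thus $E$ is a half-line with two short arms attached at $0$.

The generator $Au(x)=m(x)^{-1}\sum_yj(x,y)(u(y)-u(x))$ is bounded, so the form is regular and conservative. The graph is connected and $m(E)=\infty$, so $A$ has trivial kernel in $L^2$. By the spectral theorem, $P_T\to0$ strongly in $L^2$. Interpolation with $L^1$ or $L^\infty$ and the density of finitely supported functions give strong stability for all $1<p<\infty$.

Let $f(a_\pm)=\pm(1+\eps)$, $f(b_\pm)=\pm1$, and $f=0$ on the half-line. Then $\|f\|_p\asymp1$ and $Af=-f$. Hence $u_t=e^{-t}f$ and $\tG^2=\frac12\tGam[f]$. Moreover,
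\[
\tGam[f](a_\pm)=\eps(1+\eps),\qquad\tGam[f](b_\pm)=(1+2\eps)/\eps,
\]
and $\tGam[f]=0$ elsewhere. Therefore
\[
\|\tG\|_p^p\asymp\eps^{p/2}+\eps^{1-p/2}.
\]
As $\eps\to0$, this tends to $\infty$ if $p>2$ and to $0$ if $p<2$. The proof of Theorem~\ref{thm:G} is complete.
\end{ex}

\subsection{Square function $H$}

The upper bound is a direct consequence of Corollary~\ref{cor:weight}.

\begin{prop}\label{prop:upper}
If $2\le p<\infty$ and $f\in L^p$, then $\|H\|_p\lesssim\|f\|_p$.
\end{prop}

\begin{proof}
For $p=2$, identity \eqref{eq:test} with $g=1$ gives $\|H\|_2^2\le\int_0^\infty\E(u_t,u_t)\,dt\le\frac12\|f\|_2^2$.

Let $p>2$ and $\|f\|_p=1$. Take $g\ge0$ with $\|g\|_{p/(p-2)}\le1$, and put $k=|f|\vee g^{1/(p-2)}$. Then $g\le k^{p-2}$ and $\|k\|_p^p\le2$. By \eqref{eq:test} and Corollary~\ref{cor:weight} with $\alpha=p-2$,
\[
\int_EH^2g\,dm\le2C_{p,p-2}.
\]
The supremum of the left-hand side over such $g$ is $\|H\|_p^2$.
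\end{proof}

\subsection{Square function $\tH$}

It remains to prove two lower bounds and to give a counterexample.

\begin{prop}\label{prop:small}
Assume strong stability and conservativeness. If $1<p\le2$ and $f\in L^p\cap L^2$, then $\|f\|_p\lesssim\|\tH\|_p$.
\end{prop}

\begin{prop}\label{prop:large}
Assume strong stability. If $2<p<\infty$ and $f\in L^p$, then $\|f\|_p\lesssim\|\tH\|_p$.
\end{prop}

The first proof is the usual duality argument; compare \cite{bbl} and \cite[Section~9]{cometx}. In the second, the case $p\ge3$ is treated as in \cite{G}.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $q=p/(p-1)$, $g\in L^q\cap L^2$, and $v_t=P_tg$. Write $H[g]$ for the function $H$ associated with $g$. We have $\frac{d}{dt}\langle u_t,v_t\rangle=-2\E(u_t,v_t)$, and $\langle u_T,v_T\rangle\to0$ by strong stability. By the symmetry of $J$ and the Cauchy--Schwarz inequality,
\[
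|\E(u,v)|=\Bigl|\iint\chi(u(x),u(y))\,\delta u\,\delta v\,dJ\Bigr|\le\int_E\bigl(2\,\tGam[u]\,\Gamma[v]\bigr)^{1/2}\,dm .
\]
Conservativeness gives $\int\varphi\,dm=\int P_t\varphi\,dm$ for $\varphi\ge0$. Using this, and then the Cauchy--Schwarz inequality for the measure $P_t(x,dz)\,dt$, we get
\[
|\langle f,g\rangle|\le2\sqrt2\int_E\int_0^\infty P_t\Bigl[\bigl(\tGam[u_t]\,\Gamma[v_t]\bigr)^{1/2}\Bigr]\,dt\,dm\le2\sqrt2\int_E\tH\,H[g]\,dm .
\]
By H\"older's inequality and Proposition~\ref{prop:upper}, $|\langle f,g\rangle|\lesssim\|\tH\|_p\|g\|_q$. Such $g$ are dense in $L^q$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
For $\alpha>0$ put
\[
N_\alpha=\bigl(P_t(|f|^\alpha)\bigr)^{1/\alpha},\qquad Q_\alpha=\int_0^\infty\int_E\tGam[u_t]\,N_\alpha^{p-2}\,dm\,dt .
\]
Lemma~\ref{lem:HS} gives the first of the following bounds, and \eqref{eq:test} with $g=|f|^{p-2}$ gives the second:
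\[
\|f\|_p^p\lesssim Q_1,\qquad Q_{p-2}\le\|\tH\|_p^2\|f\|_p^{p-2}.
\]
If $p\ge3$, then $N_1\le N_{p-2}$ by Jensen's inequality, and we are done.

If $2<p<3$, choose $\theta\in(0,1)$ with $\frac{\theta}{p-2}+\frac{1-\theta}{2}=1$. H\"older's inequality gives $N_1\le N_{p-2}^\theta N_2^{1-\theta}$, and then $Q_1\le Q_{p-2}^\theta Q_2^{1-\theta}$. By Corollary~\ref{cor:weight} with $\alpha=2$ and $k=|f|$, we have $Q_2\lesssim\|f\|_p^p$. Hence $\|f\|_p^p\lesssim\|\tH\|_p^{2\theta}\|f\|_p^{p-2\theta}$.
\end{proof}

\begin{ex}\label{ex:graph2}
In Example~\ref{ex:graph} take $\eps=1$, so that $\tGam[f](b_+)=3$. The total jump rate from any point is at most $7$, so the matrix $A+7$ has non-negative entries. The linear term in the series for $P_t=e^{-7t}e^{t(A+7)}$ shows that $P_t(0,\{b_+\})\ge3te^{-7t}/M$. Consequently,
\[
\tH(0)^2\ge\int_0^\infty P_t(0,\{b_+\})\cdot3e^{-2t}\,dt\ge\frac1{9M},
\qquad\text{so}\qquad\|\tH\|_p^p\ge3^{-p}M^{1-p/2}.
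\]
For $p<2$ this tends to $\infty$ as $M\to\infty$, while $\|f\|_p$ does not depend on $M$.
\end{ex}

Since $\tH\le\sqrt2\,H$, Propositions~\ref{prop:upper}--\ref{prop:large} and Example~\ref{ex:graph2} prove Theorems~\ref{thm:H} and~\ref{thm:tH}. Finally, the disjoint union of the graphs with $(\eps,M)=(1/n,1)$ and $(\eps,M)=(1,n)$, $n\ge1$, is still conservative and strongly stable. All the failures above therefore occur for one fixed Dirichlet form.

\end{document}
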